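# Separation of the chiral and spin transitions in two-dimensional effective models of fully frustrated XY systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two lattice models that describe the critical modes of the two-dimensional fully frustrated XY model: the $\phi^4$ theory of two planar fields and the coupled Ising-XY model. Simulations suggest that their chiral and spin transitions are either distinct or merge into a first-order transition. We prove this alternative for all couplings, including arbitrarily weak anisotropy. If the chiral symmetry is unbroken at a point of the phase diagram, spin correlations decay exponentially in a neighborhood of that point. The spin correlation length therefore stays finite through every continuous chiral transition, and neither model has a finite-temperature multicritical point at which both kinds of order set in continuously. No assumption on scaling or on critical exponents is used.

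## 1. Frustrated XY systems and their effective models

The ground states of the fully frustrated XY (FFXY) model form two families of opposite chirality, and within each family the spins can be rotated freely [1]. Two kinds of order can thus appear on cooling: chiral long-range order and spin quasi-long-range order. Whether they can appear together at a single critical point is an old question.

The critical modes are two planar fields $\phi_1,\phi_2$ [2]. Hasenbusch, Pelissetto and Vicari [3, 4] studied them through the lattice Hamiltonian

$$
\mathcal H_\phi=-J\sum_{\langle xy\rangle,a}\phi_{a,x}\cdot\phi_{a,y}+\sum_{x,a}\left[\phi_{a,x}^2+U(\phi_{a,x}^2-1)^2\right]+2(U+D)\sum_x\phi_{1,x}^2\phi_{2,x}^2 . \tag{1}
$$

We take $J\ge0$, $0<U\le\infty$ and $D\ge0$, where $U=\infty$ means the constraint $\phi_1^2+\phi_2^2=1$. The model is O(4) symmetric for $D=0$ and has the FFXY ground-state degeneracy for $D>0$. The same authors studied the Ising-XY (IsXY) model [5],

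$$
\mathcal H_{\rm IsXY}=-\sum_{\langle xy\rangle}\left[\frac J2(1+\sigma_x\sigma_y)\,s_x\cdot s_y+C\sigma_x\sigma_y\right], \tag{2}
$$

with $\sigma_x=\pm1$ and planar unit spins $s_x$. We allow any real $C$ and set $\phi_{1,x}=\frac12(1+\sigma_x)s_x$, $\phi_{2,x}=\frac12(1-\sigma_x)s_x$.

In both models we write

$$
\phi_{a,x}=r_{a,x}e^{i\theta_{a,x}},\qquad \rho_x^2=r_{1,x}^2+r_{2,x}^2,\qquad \chi_x=r_{1,x}^2-r_{2,x}^2 .
$$

The chiral symmetry exchanges the two fields, and $\chi_x$ is its order parameter. At fixed amplitudes, the two phase fields are independent XY ferromagnets with couplings $Jr_{a,x}r_{a,y}$.

We work on the $N\times N$ periodic square lattice with weight $e^{-\mathcal H}$. The size $N$ and all block sizes are powers of two, and $|x|$ is the maximum norm. The spin correlation function is

$$
G_s(x)=\limsup_{N\to\infty}\sum_a\langle\phi_{a,0}\cdot\phi_{a,x}\rangle .
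$$

We write $\xi_s<\infty$ if it decays exponentially. For an extensive observable $Y$ we define

$$
P(Y)=\limsup_{N\to\infty}\frac1{N^2}\ln\langle e^{Y}\rangle,\qquad S(Y)=\lim_{\lambda\downarrow0}\frac{P(\lambda Y)}{\lambda}. \tag{3}
$$

The limit exists by convexity. The spontaneous chiral magnetization is $m=S(M)$, with $M=\sum_x\chi_x$.

## 2. Results

The simulations of [3, 4] found either two close transitions or a single first-order one. They covered selected couplings and left open the region where the transition lines meet. They also did not exclude that other couplings lead to the fixed point found in perturbative field theory [6], at which chiral and spin modes would be critical together.

There are heuristic arguments for two transitions. Korshunov's [7] rests on the loss of phase coupling across domain walls. That of [4], for the IsXY model, assumes that critical $\sigma$ clusters are fractal and that an XY model on them cannot be critical.

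The closest rigorous result is due to Yuan [8]. For the IsXY model with $C\ge0$, he bounds the charge-two spin correlation by a multiple of the chiral correlation. This orders the two transitions but allows them to coincide, which is the scenario favored in [8] for $C=0$. For the isotropic O($n$) models with $n\ge3$, exponential decay at all temperatures was recently proved [9, 10, 11], and it survives anisotropies that are small depending on the temperature [12]. These results do not reach the chiral transition.

We prove the following. Here $I_n$ denotes the modified Bessel function.

**Theorem 1.** *Consider model (1), or model (2) with $e^{2C}I_0(J)\ge1$ (which includes all $C\ge0$). Suppose that $m=0$ at given couplings. Then there are finite constants $c,\xi$ such that*

$$
G_s(x)\le c\,e^{-|x|/\xi}
$$

*for all $x$ and all couplings in a neighborhood of the given ones.*

**Theorem 2.** *Consider model (2) with any $J\ge0$ and $C\in\mathbb R$. Suppose that in every translation-invariant Gibbs state the law of $\sigma$ is invariant under $\sigma\to-\sigma$. Then the same conclusion holds.*

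Now fix $(U,D)$ or $C$ and vary $J$. We say that the chiral symmetry is broken if $m>0$ or, for model (2) with $C<0$, if the hypothesis of Theorem 2 fails. Let $J_{\rm ch}$ be the infimum of the values of $J$ at which it is broken, and $J_{\rm sp}$ the infimum of those at which $\xi_s=\infty$.

**Corollary.** *If $J_{\rm sp}<\infty$, the chiral symmetry is broken at $J_{\rm sp}$ itself. Hence exactly one of the following holds.*

1. *$J_{\rm ch}<J_{\rm sp}$, and chiral order appears while $\xi_s$ is still finite.*
2. *$J_{\rm ch}=J_{\rm sp}$, and the transition is of first order: the symmetry is unbroken for $J<J_{\rm ch}$ and already broken at $J_{\rm ch}$.*

Indeed, if the symmetry were unbroken at $J_{\rm sp}$, then $\xi_s$ would be finite in a neighborhood of $J_{\rm sp}$. The argument applies equally to any continuous path in the space of couplings.

This constrains the unresolved regions of the phase diagrams of [3]. The spin transition line cannot end on a line of continuous chiral transitions, nor at a tricritical end point of such a line. Moreover, no choice of $U>0$ and $D>0$ in (1) gives the single continuous transition associated with the fixed point of [6].

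The theorems do not cover the microscopic FFXY Hamiltonian. They do not decide which alternative occurs at given couplings, nor do they identify universality classes. We prove $J_{\rm sp}<\infty$ only for model (2), in Section 7.

The proof uses the helicity modulus of one field at fixed amplitudes. We compare its average $\Upsilon$ in the symmetric periodic state with the largest value $\Upsilon^*$ that an infinitesimal perturbation can select. Section 4 shows that $\xi_s<\infty$ if $\Upsilon^*$ is small. For model (1), Section 5 shows that $\Upsilon\le\Upsilon^*/2$ always, while $\Upsilon^*\le\Upsilon$ if $m=0$. For model (2), Section 6 obtains $\Upsilon^*=0$ from planarity.

Bounding a stiffness by subdivision into wired squares is also the starting point of Li [11], and the link between small stiffness and exponential decay goes back to Chayes [13]. Li's conclusion uses continuous non-Abelian rotations, which are not symmetries for $D>0$. Here that step is replaced by an inequality for imaginary twists.

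## 3. Helicity modulus at fixed amplitudes

Consider the XY model on a finite graph with oriented edges and couplings $K_e\ge0$. Loops and parallel edges are allowed. For a real function $A$ on the edges, let

$$
Z(A)=\int\prod_x\frac{d\theta_x}{2\pi}\,\exp\sum_eK_e\cos(\nabla_e\theta-iA_e)=\sum_{n:\ {\rm div}\,n=0}e^{n\cdot A}\prod_eI_{n_e}(K_e).
$$

The sum runs over integer currents. With $\mathbb E$ the average over currents at $A=0$, set

$$
g(A)=\ln\frac{Z(A)}{Z(0)}=\ln\mathbb E\,e^{n\cdot A},\qquad Q(A)=\mathbb E\,(n\cdot A)^2=\lim_{t\to0}\frac{2g(tA)}{t^2}.
$$

Both functions are even and nonnegative. They vanish if $A$ is a gradient, and they add when two graphs are glued at one vertex. *Wiring* a set of vertices means identifying them to a single vertex.

Ginibre's inequalities [14] state that cosines of integer combinations of angles have nonnegative means and covariances. In particular, the two-point function increases with the couplings and under wiring. We need the analogous facts for $g$.

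**Lemma 1.** *(a) $g(A)$ and $Q(A)$ are nondecreasing in each $K_e$ and under wiring.*

*(b) $\frac12Q(A)\le g(A)\le\sum_eK_e(\cosh A_e-1)$, and $Q(A)\le\sum_eK_eA_e^2$.*

The proof is Ginibre's duplication argument. The lower bound in (b) is an XY analogue of an inequality for lattice Gaussians [15]. Related comparisons for real twists and for variances are in [11, 16].

*Proof.* In two copies of the model put $\theta=\alpha+\beta$ and $\theta'=\alpha-\beta$, which preserves Haar measure. For real $A,A'$, expanding the exponential gives

$$
Z(A+A')Z(A-A')=\sum_kw_k\,c_k(A)\,c_k(A'),
$$

where $k$ runs over nonnegative integer functions on the edges and

$$
w_k=\prod_e\frac{(2K_e)^{k_e}}{k_e!},\qquad c_k(A)=\int d\alpha\prod_e\cos^{k_e}(\nabla_e\alpha-iA_e).
$$

The substitution $\alpha\to-\alpha$ shows that $c_k$ is real. Taking $A'=0$ and using the Cauchy-Schwarz inequality, we get $Z(A)^4\le Z(2A)Z(0)^3$, that is, $g(2A)\ge4g(A)$. Therefore $g(A)\ge4^jg(2^{-j}A)\to Q(A)/2$.

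The same change of variables gives

$$
Z(A)Z(0)\frac{\partial g(A)}{\partial K_e}=-2\sum_kw_k\left[\int d\alpha\,\sin\!\left(\nabla_e\alpha-\tfrac i2A_e\right)\prod_f\cos^{k_f}\!\left(\nabla_f\alpha-\tfrac i2A_f\right)\right]^2 .
$$

Now $\alpha\to-\alpha$ shows that the bracket is purely imaginary, so the derivative is nonnegative. Wiring two vertices is the limit $K\to\infty$ of an added edge with $A=0$. This proves (a). Wiring all vertices makes the $n_e$ independent and gives the upper bounds in (b). ∎

An *$\ell$-block* is a closed square $[0,\ell]^2+\ell z$, with $z\in\mathbb Z^2$. We give it the couplings $Jr_{1,x}r_{1,y}$, halved on the edges along its boundary, and we wire its boundary. Let $\varepsilon_\mu$ equal 1 on edges in direction $\mu$ and 0 on the others. For a block $B$ define

$$
g_B(t)=g(t\varepsilon_1),\qquad Q_B=Q(\varepsilon_1),\qquad Q_B'=Q(\varepsilon_2).
$$

These are continuous functions of the amplitudes in $B$, invariant under the horizontal and vertical reflections of $B$.

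If $\Lambda$ is an $L$-block with $L\ge\ell$, wiring the whole $\ell$-grid gives

$$
g_\Lambda(t)\le\sum_{B\subset\Lambda}g_B(t),\qquad Q_\Lambda\le\sum_{B\subset\Lambda}Q_B. \tag{4}
$$

With $X_B=\sum_{x\in B}\rho_x^2$, Lemma 1(b) also gives

$$
Q_B,\ Q'_B\le2JX_B,\qquad g_B(t)\le2Jt^2X_B\quad(|t|\le1). \tag{5}
$$

We define

$$
q_\ell=\limsup_{N\to\infty}\frac{\langle Q_B\rangle}{\ell^2},\qquad \Upsilon=\lim_{\ell\to\infty}q_\ell,\qquad \Upsilon^*=\inf_\ell S\Big(\sum_BQ_B\Big). \tag{6}
$$

The last sum is over all $\ell$-blocks of the torus. By (4), $q_\ell$ is nonincreasing.

To control large fields, let $\Omega=\sum_x(1+\rho_x^4)$, and let $\Omega_B$ be the same sum over $B$. Then $\sum_B\Omega_B\le4\Omega$. The quartic growth of the potential, or the boundedness of the fields, gives $P(\kappa_0\Omega)<\infty$ for some $\kappa_0>0$.

On observables bounded by a multiple of $\Omega$, the functional $S$ is thus finite, monotone and positively homogeneous. It is subadditive by the Cauchy-Schwarz inequality, and $S(Y)\ge\limsup N^{-2}\langle Y\rangle$ by Jensen's inequality. Since $X_B/\Omega_B\to0$ at large fields, we also have the following fact.

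**(A)** Suppose functions $F_j$ of the amplitudes in $B$ are bounded by a fixed multiple of $X_B$ and converge locally uniformly to $F$. Then, for every $\eta>0$, eventually $|F_j-F|\le\eta\,\Omega_B$.

Finally, both models have nearest-neighbor interactions, so they are reflection positive across lines of sites. The chessboard estimate [17] therefore holds. For nonnegative, reflection-symmetric block observables $F_i$ placed on distinct $L$-blocks $\Lambda_i$, with $L<N$,

$$
\Big\langle\prod_iF_i(\Lambda_i)\Big\rangle\le\prod_i\Big\langle\prod_{\text{all }\Lambda}F_i(\Lambda)\Big\rangle^{L^2/N^2}. \tag{7}
$$

## 4. Spin correlation length

**Proposition 1.** *In either model, if $\Upsilon^*<1/200$ at given couplings, then $G_s$ decays exponentially, uniformly in a neighborhood of those couplings.*

*Proof.* **Step 1: bad blocks are rare.** Let $T=\sum_B(Q_B+Q_B')$. By rotation invariance and subadditivity, we can fix $\ell$ and $\lambda>0$ such that $P(2\lambda T)<2\lambda/100$.

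A small change of the couplings changes $\mathcal H$ by at most $\eta\Omega$, with $\eta$ arbitrarily small. By (A), the same is true of $T$. The Cauchy-Schwarz and Jensen inequalities then bound the new value of $P(\lambda T)$ by the old value of $\frac12P(2\lambda T)$, plus an error that vanishes with $\eta$. The same reasoning applies to $\Omega$. Hence there are positive constants $\delta,\kappa_1,b$ such that, throughout a neighborhood,

$$
P(\lambda T)\le\frac\lambda{100}-\delta,\qquad P(\kappa_1\Omega)\le b. \tag{8}
$$

Put $\kappa=4(b+\delta)/\kappa_1$. Call an $L$-block $\Lambda$ *bad* if

$$
\sum_{B\subset\Lambda}(Q_B+Q_B')>\frac{L^2}{100}\qquad\text{or}\qquad\sum_{x\in\Lambda}\rho_x^4>\kappa L^2 .
$$

By (8) and Markov's inequality, the probability that all $L$-blocks satisfy the first condition is at most $e^{-\delta N^2/2}$ for large $N$. The same holds for the second condition. By (7), any $k$ given blocks are all bad with probability at most $(2e^{-\delta L^2/2})^k$.

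**Step 2: decay across a good region.** Fix the amplitudes, and let $\Gamma(x,y)=\langle\cos(\theta_{1,x}-\theta_{1,y})\rangle$ be the conditional two-point function. Put $R=L^2$. Given $x$, let $o$ be a nearest vertex of the $L$-grid, and let $\mathcal D_x=\{y:|y-o|\le R/4\}$. This square contains $L^2/4$ blocks of side $L$. Suppose none of them is bad.

Consider the annuli $d\le|y-o|\le2d$ for $d=L,2L,\dots,R/8$. There are $\log_2L-2$ of them. Wire each of their bounding circuits separately. Join everything inside the innermost circuit to it, and everything outside the outermost circuit to it. The relative angles $\alpha_d$ across the annuli are then independent and symmetric. Hence, for $|z-x|=R$,

$$
\Gamma(x,z)\le\prod_d\langle\cos\alpha_d\rangle .
$$

Fix one annulus and let $f(y)=|y-o|/d$. In the graph where its two boundaries are identified, $W=n\cdot\nabla f$ is the integer flux across the annulus. If $p_w$ is the probability that $W=w$, the density of $\alpha_d$ is proportional to $\sum_wp_we^{iw\alpha_d}$. Therefore

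$$
\langle\cos\alpha_d\rangle=\frac{p_1}{p_0},\qquad 2p_1\le1-p_0\le Q(\nabla f).
$$

We bound $Q(\nabla f)$ by wiring the $\ell$-grid. On each $\ell$-block not cut by a diagonal through $o$, we have $\nabla f=\pm\varepsilon_\mu/d$. The annulus contains $12d^2/L^2$ blocks of side $L$, so these $\ell$-blocks contribute at most $12/100$ in total.

Each diagonal $\ell$-block contributes at most $2JX_B/d^2$. These blocks lie in $4d/L$ blocks of side $L$. Within each of those they cover at most $4L\ell$ sites, each at most twice, so the Cauchy-Schwarz inequality gives $\sum X_B\le4(\kappa\ell)^{1/2}L^{3/2}$. Thus, for large $L$,

$$
Q(\nabla f)\le\frac{12}{100}+32J\Big(\frac{\kappa\ell}L\Big)^{1/2}\le\frac18 .
$$

It follows that $\langle\cos\alpha_d\rangle\le1/8$ and $\Gamma(x,z)\le64L^{-3}$. For arbitrary amplitudes we conclude that

$$
\Gamma(x,z)\le\gamma(x):=64L^{-3}+\#\{\text{bad blocks in }\mathcal D_x\},\qquad|z-x|=R. \tag{9}
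$$

By Ginibre's inequality, (9) also holds on every subgraph.

**Step 3: iteration.** We use the Lieb-Rivasseau inequality [18]. If a vertex set $\Sigma$ separates $x$ from $y$ in a graph $\mathcal G$, and $\mathcal G'$ is the part of $\mathcal G$ on the side of $y$, including $\Sigma$, then

$$
\Gamma_{\mathcal G}(x,y)\le\sum_{z\in\Sigma}\Gamma_{\mathcal G}(x,z)\,\Gamma_{\mathcal G'}(z,y).
$$

Start from $x_0=0$. At step $i$, remove the sites at distance less than $R$ from $x_i$, and take for $\Sigma$ the remaining sites at distance $R$. This can be repeated $k=\lfloor|y|/R\rfloor$ times, and gives

$$
\Gamma(0,y)\le\sum_{x_1,\dots,x_k}\ \prod_{i=0}^{k-1}\gamma(x_i).
$$

The sum is over at most $(8R)^k$ sequences. Because the squares are removed as we go, the points of each sequence are at mutual distance at least $R$. The sets $\mathcal D_{x_i}$ are therefore disjoint. Averaging over the amplitudes with Step 1, we find, for a sufficiently large fixed $L$,

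$$
\langle\Gamma(0,y)\rangle\le\left(\frac{512}L+4L^4e^{-\delta L^2/2}\right)^k\le e^{-2k}.
$$

Finally, since $0\le\Gamma\le1$,

$$
\sum_a\langle\phi_{a,0}\cdot\phi_{a,y}\rangle=2\langle r_{1,0}r_{1,y}\Gamma(0,y)\rangle\le2\langle\rho_0^4\rangle^{1/2}\langle\Gamma(0,y)\rangle^{1/2}.
$$

By (8) and Jensen's inequality, $\limsup_N\langle\rho_0^4\rangle\le b/\kappa_1$. All constants are uniform in the neighborhood. ∎

## 5. Chiral transition in the $\phi^4$ model

### 5.1. Twisting one field and twisting both

We first show that twisting both fields gains no more free energy than twisting one. The idea is akin to the complete polarization of two-component bosons [19]. The tool is a path expansion of the type used in [20].

Write $\Phi=(\phi_1,\phi_2)\in\mathbb C^2$ and $\tau={\rm diag}(1,-1)$, so that $\chi=\Phi^\dagger\tau\Phi$. Since $2\phi_1^2\phi_2^2=\frac12(\rho^4-\chi^2)$, the single-site measure of (1) has the form

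$$
e^{D\chi^2/2}\,d\nu(\Phi),\qquad\nu\ \text{invariant under U(2)}.
$$

For a block $\Lambda$ with boundary values $\Phi_y=h_y$, define

$$
Z_\Lambda(t;h)=\int\prod_{x\in\Lambda\setminus\partial\Lambda}e^{D\chi_x^2/2}d\nu(\Phi_x)\ \exp\sum_{e=(x,y)}\frac{J_e}2\left(e^{A_e}\Phi_x^\dagger\Phi_y+e^{-A_e}\Phi_y^\dagger\Phi_x\right).
$$

Here $A=t\varepsilon_1$, and $J_e=J$ except along $\partial\Lambda$, where $J_e=J/2$.

**Lemma 2.** *Let $D\ge0$ and $h_y^*=(\|h_y\|,0)$, with $\|\cdot\|$ the Euclidean norm. Then $|Z_\Lambda(t;h)|\le Z_\Lambda(t;h^*)$ for all real $t$.*

*Proof.* Expand the exponentials. The series converges absolutely under the integral. Each term is a nonnegative number times a product of bilinears $\Phi_x^\dagger\Phi_y$ and $\Phi_x^\dagger\tau\Phi_x$.

The moments of $\nu$ are those of a complex Gaussian up to radial factors:

$$
\int d\nu\ \Phi_{a_1}\cdots\Phi_{a_k}\bar\Phi_{b_1}\cdots\bar\Phi_{b_k}=\nu_k\sum_{\pi\in S_k}\prod_j\delta_{a_jb_{\pi(j)}},\qquad\nu_k>0.
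$$

Moments with unequal numbers of $\Phi$ and $\bar\Phi$ vanish. After integration, the bilinears are joined into closed chains and into chains ending on $\partial\Lambda$. A closed chain contributes ${\rm tr}\,\tau^j\in\{0,2\}$. An open chain contributes $h_y^\dagger\tau^jh_{y'}$. All other factors are nonnegative and independent of $h$. The claim follows from

$$
|h_y^\dagger\tau^jh_{y'}|\le\|h_y\|\,\|h_{y'}\|=(h_y^*)^\dagger\tau^jh^*_{y'} . \qquad∎
$$

**Proposition 2.** *In model (1), $\Upsilon\le\Upsilon^*/2$.*

*Proof.* Fix $\ell<L<N$, $0<t\le1$ and an $L$-block $\Lambda$. Given a configuration on the torus, apply Lemma 2 with $h_y=(r_{1,y},r_{2,y})$, so that $h_y^*=(\rho_y,0)$.

With boundary values $h$, both phase fields are wired. At fixed amplitudes, the twist multiplies their partition function by $\exp(g_\Lambda+\tilde g_\Lambda)$, where $\tilde g_\Lambda$ is the analogue of $g_\Lambda$ for the second field.

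With boundary values $h^*$, the second field is disconnected from the boundary. For it the twist is a gradient and has no effect. The factor is then $\exp g_\Lambda^*$, where $g^*_\Lambda$ is $g_\Lambda$ computed with boundary amplitudes $\rho_y$.

Replacing the actual boundary values by $h$ or $h^*$ changes the untwisted hopping energy of $\Lambda$ by at most

$$
\Delta_\Lambda=4J\sum_{x\in\Lambda:\ {\rm dist}(x,\partial\Lambda)\le\ell}\rho_x^2 .
$$

Multiply the inequality of Lemma 2 by the remaining part of the Boltzmann weight, and integrate over the remaining fields. This gives

$$
\big\langle e^{g_\Lambda+\tilde g_\Lambda-\Delta_\Lambda}\big\rangle\le\big\langle e^{g_\Lambda^*+\Delta_\Lambda}\big\rangle. \tag{10}
$$

By Jensen's inequality, Lemma 1(b) and the exchange symmetry, the left side is at least

$$
\exp\left(t^2\langle Q_\Lambda\rangle-\langle\Delta_\Lambda\rangle\right).
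$$

On the right side, use (4), and use (5) on the $\ell$-blocks that touch $\partial\Lambda$. This gives $g_\Lambda^*\le\sum_{B\subset\Lambda}g_B+2\Delta_\Lambda$. We now apply (7), take logarithms, divide by $L^2$ and let $N\to\infty$:

$$
t^2q_L-O(\ell/L)\le P\Big(\sum_Bg_B(t)+3\sum_\Lambda\Delta_\Lambda\Big).
$$

The last sum involves only a fraction $O(\ell/L)$ of the sites. For any $\eta>0$, the inequality $\rho^2\le\epsilon\rho^4+1/(4\epsilon)$ with a suitable $\epsilon$ yields

$$
3\sum_\Lambda\Delta_\Lambda\le\eta t^2\,\Omega+N^2\,O\!\left(\frac{\ell}{\eta t^2L}\right).
$$

Letting $L\to\infty$, we obtain

$$
t^2\Upsilon\le P\Big(\sum_Bg_B(t)+\eta t^2\Omega\Big).
$$

At fixed $\ell$, $g_B(t)/t^2\to Q_B/2$ locally uniformly as $t\to0$. By (5) and (A), $g_B(t)\le t^2(Q_B/2+\eta\Omega_B)$ for small $t$. Dividing by $t^2$ and letting $t\to0$, we find

$$
\Upsilon\le\tfrac12S\Big(\sum_BQ_B\Big)+5\eta\,S(\Omega).
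$$

Let $\eta\to0$ and take the infimum over $\ell$. ∎

### 5.2. Vanishing chiral magnetization

Order the amplitude configurations by increasing $r_1$ and decreasing $r_2$. The FKG theorem [21] states that increasing functions are positively correlated if the logarithm of the density is supermodular. We check this condition as in [13].

Let $Z_{\rm XY}(r)$ be the XY partition function with couplings $Jr_xr_y$. Ginibre's inequalities give $\partial^2\ln Z_{\rm XY}/\partial r_x\partial r_y\ge0$ for $x\ne y$. The density of the amplitudes is $Z_{\rm XY}(r_1)Z_{\rm XY}(r_2)$ times single-site factors. The only single-site term mixing the two amplitudes is $-2(U+D)r_1^2r_2^2$, which is supermodular in $(r_1,-r_2)$. For $U=\infty$ there is just one variable per site. Thus the FKG inequality holds in model (1).

The next lemma is a quantitative form of a familiar principle: in FKG systems, fluctuations of local observables are controlled by those of the magnetization [22].

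**Lemma 3.** *Assume the FKG inequality. Let $Y$ be a function of the variables $u_x=r_{1,x}^2$ that is $c$-Lipschitz in each of them, with $c$ independent of $N$. Then*

$$
S(Y)\le\limsup_{N\to\infty}N^{-2}\langle Y\rangle+4cm .
$$

*Proof.* Both $cM+Y$ and $cM-Y$ are increasing, so for $\lambda>0$

$$
\langle e^{2\lambda(cM+Y)}\rangle\,\langle e^{2\lambda(cM-Y)}\rangle\le\langle e^{4c\lambda M}\rangle .
$$

Since $\langle M\rangle=0$, the second factor is at least $e^{-2\lambda\langle Y\rangle}$. By the Cauchy-Schwarz inequality and the symmetry of $M$,

$$
\langle e^{\lambda Y}\rangle^2\le\langle e^{2\lambda(cM+Y)}\rangle\langle e^{-2c\lambda M}\rangle\le e^{2\lambda\langle Y\rangle}\langle e^{4c\lambda M}\rangle^2 .
$$

Now use the definition (3). ∎

*Proof of Theorem 1 for model (1).* Suppose $m=0$, and regard $Q_B$ as a function of $u$. The Lipschitz functions

$$
F_B^{(j)}(u)=\inf_{u'}\left[Q_B(u')+j\|u-u'\|_1\right]
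$$

are nonnegative and increase locally uniformly to $Q_B$. By (A), $Q_B\le F_B^{(j)}+\eta\Omega_B$ for large $j$. Lemma 3, applied to $\sum_BF_B^{(j)}$, gives

$$
S\Big(\sum_BQ_B\Big)\le q_\ell+4\eta S(\Omega).
$$

Letting $\eta\to0$ and then $\ell\to\infty$, we get $\Upsilon^*\le\Upsilon$. By Proposition 2, $\Upsilon^*\le\Upsilon^*/2$. As $\Upsilon^*$ is finite, it vanishes, and Proposition 1 applies. ∎

## 6. Chiral transition in the Ising-XY model

For negative $C$ the FKG inequality is not available in general, and we use planarity instead. We need two standard facts.

- For compact spins and a continuous local function $F$ with translates $F_x$,
$$
S\Big(\sum_xF_x\Big)=\max_{\mu\in\mathcal I}\mu(F), \tag{11}
$$
where $\mathcal I$ is the compact set of translation-invariant Gibbs states. The ergodic components of a state in $\mathcal I$ also belong to $\mathcal I$ [23].
- A translation-invariant site percolation on $\mathbb Z^2$ with finite energy has almost surely at most one infinite cluster [24]. This applies to each sign of $\sigma$, because the interaction is bounded.

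**Lemma 4.** *Let $\mu\in\mathcal I$ be ergodic, with a flip-invariant law of $\sigma$. Then $\mu(Q_B)/\ell^2\to0$ as $\ell\to\infty$.*

*Proof.* The current of the first field lives on edges joining two plus sites. Suppose $\mathcal F$ is a set of horizontal edges of $B$, depending only on $\sigma$, such that $\sum_{e\in\mathcal F}n_e=0$ for every allowed current. These edges can then be dropped from $n\cdot\varepsilon_1$, and Lemma 1(b) gives

$$
Q_B\le J\,\#\{\text{horizontal edges of }B\text{ not in }\mathcal F\}.
$$

It suffices to choose $\mathcal F$ so that this number has mean $o(\ell^2)$. By ergodicity and symmetry, either neither sign percolates or both do.

*Neither sign percolates.* Put in $\mathcal F$ the horizontal edges with a minus endpoint, and those in plus clusters that do not meet $\partial B$. On such a cluster the current is conserved and $\varepsilon_1$ is a gradient, so the sum vanishes. The remaining edges belong to clusters that reach $\partial B$. Their mean number is $o(\ell^2)$, since all clusters are finite.

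*Both signs percolate.* Let $\mathcal C$ be the unique infinite minus cluster. By Poincaré recurrence, each site of $\mathcal C$ almost surely has infinitely many others in both directions along its row and along its column. Since $\mathcal C$ is connected, it meets every column, and it does so arbitrarily far up and down.

The current is conserved at the interior sites of $B$. On all edges not along $\partial B$, it is therefore the difference of a height function $\psi$ on the two adjacent plaquettes. The four plaquettes around an interior minus site have equal heights. So $\psi$ is constant along any minus path in the interior of $B$.

Let $z,z'$ be consecutive sites of $\mathcal C$ in a column, joined by such a path. Consider the horizontal edges whose left endpoints lie strictly between $z$ and $z'$. Their total current telescopes to the difference of the heights at $z$ and $z'$, which is zero. Put all these disjoint groups of edges in $\mathcal F$. Add the horizontal edges whose left endpoint is in $\mathcal C$, which carry no current.

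For any horizontal edge $e$ whose left endpoint is not in $\mathcal C$, the sites $z,z'$ and a minus path joining them lie within an almost surely finite distance of $e$. The law of the smallest such distance does not depend on $e$. The edge belongs to $\mathcal F$ whenever $\partial B$ is farther away than that. Hence the mean number of edges outside $\mathcal F$ is again $o(\ell^2)$. ∎

*Proof of Theorem 2.* By ergodic decomposition and bounded convergence, $\mu(Q_B)/\ell^2\to0$ for every $\mu\in\mathcal I$. These quantities are continuous in $\mu$ and, by (4), nonincreasing in $\ell$. Dini's theorem gives

$$
\max_{\mu\in\mathcal I}\mu(Q_B)/\ell^2\to0. \tag{12}
$$

To use (11), we must pass from sums over blocks to sums over all translates. Let $\Lambda$ be an $L$-block with $L>\ell$. Shift the $\ell$-grid by any vector, and wire all sites of $\Lambda$ that are not interior to a shifted block contained in $\Lambda$. This bounds $Q_\Lambda$ by the sum of $Q$ over those blocks, plus $O(J\ell L)$ from the leftover edges. Averaging over the $\ell^2$ shifts and summing over $\Lambda$, we find

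$$
\sum_\Lambda Q_\Lambda\le\frac1{\ell^2}\sum_xQ_{B+x}+N^2\,O(J\ell/L).
$$

Apply $S$ and let $L\to\infty$. By (11), $\Upsilon^*\le\max_{\mu\in\mathcal I}\mu(Q_B)/\ell^2$. Then (12) gives $\Upsilon^*=0$, and Proposition 1 applies. ∎

*Proof of Theorem 1 for model (2).* Let $w(\sigma)$ be the weight after integration over the spins. The FKG condition requires

$$
\frac{w(++)\,w(--)}{w(+-)\,w(-+)}\ge1
$$

for every pair of sites, the other signs being fixed. For non-adjacent sites this follows from Ginibre's inequalities, as in Section 5.2.

For adjacent sites, the same argument applies once the XY edge joining them is removed. Restoring that edge multiplies each of $w(++)$ and $w(--)$ by a factor

$$
\sum_kI_k(J)\,\langle\cos k(\theta_x-\theta_y)\rangle\ge I_0(J),
$$

and leaves the other two weights unchanged. The Ising coupling contributes $e^{4C}$ to the ratio. The ratio is thus at least $e^{4C}I_0(J)^2\ge1$.

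Now suppose $m=0$, and let $F$ be an odd local function of $\sigma$. Lemma 3 gives $S(\pm\sum_xF_x)\le0$. By (11), $\mu(F)=0$ for all $\mu\in\mathcal I$. This is the hypothesis of Theorem 2. ∎

## 7. Low-temperature phase

It remains to check that the IsXY model has a spin transition for every $C$. We use a theorem of Dario and Garban [25, Corollary 1.2]. It concerns the XY model on Bernoulli bond percolation in $\mathbb Z^2$, with free boundary conditions. If the coupling is large enough and the bond density is close enough to one, the disorder-averaged two-point function has a power-law lower bound.

Write the weight of an edge in (2) as

$$
e^{-C}\left[1+\mathbf 1_{\sigma_x=\sigma_y}\left(e^{2C+Js_x\cdot s_y}-1\right)\right].
$$

For large $J$, the function in parentheses has positive Fourier coefficients, with constant term $v=e^{2C}I_0(J)-1$. Expand the product over edges, and let $\omega$ be the set of edges on which the second term is chosen.

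Integration over the spins gives positive weights $z(\omega)$ with $z(\omega\cup\{e\})\ge v\,z(\omega)$ for $e\notin\omega$. The signs $\sigma$ are constant on the clusters of $\omega$, and summing over them gives a factor 2 per cluster. Hence each edge belongs to $\omega$ with conditional probability at least $v/(v+2)$, whatever the other edges are. So $\omega$ dominates Bernoulli percolation of that density.

Given $\sigma$, the spin correlation is that of the XY model with coupling $J$ on the edges joining equal signs, and these edges include $\omega$. By Ginibre's inequality, $G_s$ is at least the averaged two-point function on Bernoulli percolation of density $v/(v+2)$. This density tends to one as $J\to\infty$.

Therefore $J_{\rm sp}<\infty$ for every $C$. The IsXY model always reaches a phase with infinite spin correlation length, and it does so either after chiral order has appeared or through a first-order transition.
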